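\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,array}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Limits of Semiprojectives and the Jiang--Su Algebra]{Limits of Semiprojective $C^*$-Algebras and the Jiang--Su Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blackadar asked whether every separable $C^*$-algebra is an inductive limit of semiprojective $C^*$-algebras. We answer this positively for all unital classifiable $C^*$-algebras, meaning those that are simple, separable, nuclear, $\Z$-stable and satisfy the UCT. We also answer it for $A\otimes\Z$, where $A$ is any separable commutative $C^*$-algebra or any AH algebra, with no restriction on dimension or $K$-theory.

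The semiprojective algebras we use are built by attaching free algebras to one-dimensional noncommutative CW complexes. Their semiprojectivity comes from a noncommutative form of Hanner's theorem on small homotopies. The Jiang--Su algebra supplies the room in which stable homotopies can be carried out.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inductive limits of semiprojective $C^*$-algebras have been found one family at a time. Eilers, Loring and Pedersen \cite{ELP} proved that one-dimensional noncommutative CW (NCCW) complexes are semiprojective, which takes care of their limits. Kirchberg algebras satisfying the universal coefficient theorem (UCT) are covered by the work of Spielberg \cite{Spi} and Enders \cite{End}. Loring and Shulman \cite{LS} softened homogeneous relations to show that every separable cone is a limit of projectives. Thiel extended their result to algebras of trivial shape \cite{Th1}, and then proved in \cite{Th2} that the class of limits of semiprojectives is closed under shape domination.

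A $*$-homomorphism $\gamma:D\to A$ is \emph{semiprojective} if, whenever $I_1\subseteq I_2\subseteq\cdots$ are ideals in a $C^*$-algebra $B$, with $I=\overline{\bigcup I_n}$, and $\varphi:A\to B/I$ is a $*$-homomorphism, the composition $\varphi\gamma$ lifts to some $B/I_n$. An algebra is semiprojective if its identity map is. Such algebras play the role of absolute neighborhood retracts, and every compact metric space is an inverse limit of those. Blackadar \cite[4.4]{Bla} asked if every separable $C^*$-algebra has a \emph{strong shape system}, that is, if it is the limit of a sequence of separable semiprojective $C^*$-algebras.

Table~\ref{tab:known} lists the main positive answers in the literature. They leave two gaps, even among the best understood stably finite algebras. The first is torsion. A limit of one-dimensional NCCW complexes has torsion-free $K_0$, and torsion in $K_0$ is also excluded from Thiel's theorem on homotopy symmetric algebras. The second is the unit. The methods that reach spaces of high dimension apply to contractible algebras or to stable algebras without projections.

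\begin{table}[ht]
\begin{tabular}{|p{0.62\textwidth}|p{0.25\textwidth}|}
\hline
Class & Credit\\ \hline\hline
Limits of one-dimensional NCCW complexes & \cite{ELP}\\ \hline
Kirchberg algebras with the UCT & \cite{Spi,End}\\ \hline
Cones; algebras of trivial shape & \cite{LS}; \cite{Th1}\\ \hline
Stable, homotopy symmetric, UCT, nuclear, $K_0$ torsion-free & \cite{Th2}\\ \hline
\end{tabular}
\medskip
\caption{Known strong shape systems}\label{tab:known}
\end{table}

We close both gaps in the presence of the Jiang--Su algebra $\Z$ \cite{JS}. An important instance of Theorem~\ref{thm:commutative} is that
\[
C(X)\otimes\Z
\]
has a strong shape system for \emph{every} compact metric space $X$. So does $C(X)\otimes U$ for every infinite-dimensional UHF algebra $U$. Table~\ref{tab:new} lists the new results.

\begin{table}[ht]
\begin{tabular}{|p{0.62\textwidth}|p{0.25\textwidth}|}
\hline
Class & Reference\\ \hline\hline
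Stable, homotopy symmetric, UCT & Theorem~\ref{thm:stable}\\ \hline
$A\otimes\Z$, for $A$ commutative or AH & Theorem~\ref{thm:commutative}\\ \hline
$\Z$-stable limits of Elliott's building blocks & Theorem~\ref{thm:blocks}\\ \hline
Unital, simple, nuclear, $\Z$-stable, UCT & Theorem~\ref{thm:classifiable}\\ \hline
\end{tabular}
\medskip
\caption{New strong shape systems (all algebras separable)}\label{tab:new}
\end{table}

Here is the plan. Suppose $X$ is connected and $J=C_0(X\setminus\{x_0\})$. The $K$-theory of $J$, torsion included, can be carried by a semiprojective algebra generated freely by matrix entries. By the unsuspended $E$-theory of Dadarlat and Loring \cite{DL}, finite portions of $J$ then factor through that algebra up to homotopy. The homotopy runs in $\M_k(J)$ for a $k$ we do not control. Once $k$ is known, we deform $J\to J\otimes\Z$ through $*$-homomorphisms until its support is so small that $k$ copies fit side by side, and we run the homotopy there. To account for the unit, we attach the free algebras to one-dimensional NCCW complexes. That $\Z$ can make the dimension of $X$ irrelevant was discovered, for decomposition rank, by Tikuisis and Winter \cite{TW}.

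We do not settle Blackadar's question in general, and our argument does not remove the factor $\Z$ from the commutative result. What we obtain in Section~\ref{sec:classifiable} is a positive answer for the whole class covered by the unital classification theorem.

\section{Small Homotopies Detect Semiprojectivity}

Morphisms are $*$-homomorphisms, and $\simeq$ denotes point-norm homotopy. Inductive limits are sequential. Algebras are separable, apart from sequence algebras and the test algebras in lifting problems. We write $J^+$ for $J$ with a new unit adjoined and $\chi:J^+\to\mathbb{C}$ for the quotient map, also when it is applied to matrices. A morphism $\varphi:J'\to\M_l(J)$ has a unital extension $\varphi^+:(J')^+\to\M_l(J^+)$.

Our tool for recognizing semiprojectives is Theorem~\ref{thm:Hanner}. It is modeled on Hanner's theorem \cite{Han} that a space dominated by absolute neighborhood retracts through arbitrarily small homotopies is itself one. As in \cite{AP,LS}, the lifts come from a quasicentral approximate unit. Evaluating a homotopy at such an approximate unit is a known device; see \cite{Shu}.

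\begin{lem}\label{lem:cylinder}
Suppose $B$ is separable, $I\vartriangleleft B$, and $\pi:B\to B/I$ is the quotient map. Let
\begin{align*}
Y&=\{(b,f)\in B\oplus C([0,1],B/I)\mid f(0)=\pi(b)\},\\
D&=\{(b_m)\in\ell^\infty(B)\mid \pi(b_m)\text{ is independent of }m\}.
\end{align*}
There is a morphism $\Xi:Y\to D/c_0(I)$ with the following properties. If $(b_m)$ represents $\Xi(b,f)$, then $\pi(b_m)=f(1)$. If $f$ is constant, then $\Xi(b,f)$ is represented by $(b,b,\ldots)$.
\end{lem}

\begin{proof}
Let $(u_m)$ be an approximate unit of $I$, quasicentral for $B$. The formula
\[
g\otimes b\mapsto\bigl(g(1-u_m)b\bigr)_m
\]
defines a morphism $C[0,1]\otimes B\to\ell^\infty(B)/c_0(B)$. Since $\pi(g(1-u_m)b)=g(1)\pi(b)$, its range lies in the image of $D$, which is $D/c_0(I)$. It vanishes on $C_0(0,1]\otimes I$. This ideal is the kernel of the surjection $F\mapsto(F(0),\pi\circ F)$ onto $Y$, so we obtain $\Xi$. The two properties are immediate from the formula.
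\end{proof}

\begin{thm}\label{thm:Hanner}
Suppose $(\theta_t)_{0\le t\le t_0}$ is a point-norm continuous path of endomorphisms of $P$, with $t_0>0$ and $\theta_0=\id$. If $\theta_t$ is semiprojective for every $t>0$, then $P$ is semiprojective.
\end{thm}

\begin{proof}
For $a\in P$ let $\omega(a,t)=\sup_{s\le t}\|\theta_s(a)-a\|$.

Suppose first that $B$ is separable, that $\varphi:P\to B/I$ is a morphism, and that $\sigma:P\to B$ lifts $\varphi\theta_t$. Given $0<t'\le t$, we claim there is a sequence of lifts $\sigma_m:P\to B$ of $\varphi\theta_{t'}$ with
\begin{equation}\label{eq:five}
\limsup_m\|\sigma_m(a)-\sigma(a)\|\le5\,\omega(a,t)\qquad(a\in P).
\end{equation}
With the notation of Lemma~\ref{lem:cylinder}, define $\kappa:P\to Y$ by
\[
\kappa(a)=\bigl(\sigma(a),\ s\mapsto\varphi\theta_{(1-s)t}(a)\bigr).
\]
The ideal $c_0(I)$ of $D$ is the closure of the union of the ideals $\bigoplus_{m\le M}I$. As $\theta_{t'}$ is semiprojective, $\Xi\kappa\theta_{t'}$ lifts to $D/\bigoplus_{m\le M}I$ for some $M$. Such a lift is a sequence of morphisms $\sigma_m:P\to B$, for $m>M$, and each satisfies $\pi\sigma_m=\varphi\theta_{t'}$. Put $a'=\theta_{t'}(a)$. Then
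\begin{align*}
\limsup_m\|\sigma_m(a)-\sigma(a')\|
&=\bigl\|\Xi\bigl(\kappa(a')-(\sigma(a'),\pi\sigma(a'))\bigr)\bigr\|\\
&\le\sup_{s\le t}\|\theta_s(a')-\theta_t(a')\|\\
&\le 4\,\omega(a,t).
\end{align*}
Since $\|a'-a\|\le\omega(a,t)$, this proves \eqref{eq:five}.

Now consider a lifting problem $\varphi:P\to B/\overline{\bigcup I_n}$. Passing to a subalgebra, we may assume $B$ is separable. Take a dense sequence $(a_i)$ in $P$ and $t_n\searrow0$ with $\omega(a_i,t_n)<2^{-n}$ for $i\le n$. For some $N$ there is a lift $\sigma^{(1)}:P\to B/I_N$ of $\varphi\theta_{t_1}$. Applying the claim repeatedly in the fixed algebra $B/I_N$, we find lifts $\sigma^{(n)}$ of $\varphi\theta_{t_n}$ with
\[
\|\sigma^{(n+1)}(a_i)-\sigma^{(n)}(a_i)\|<5\cdot2^{-n}\qquad(i\le n).
\]
These converge pointwise to a lift of $\varphi$.
\end{proof}

\section{Attaching Semiprojectives to One-Dimensional Complexes}\label{sec:attach}

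We use the following permanence properties \cite{Bla,Lor}. Semiprojectivity passes to finite direct sums and to matrix algebras. An algebra $P$ is semiprojective if and only if $P^+$ is. If $P$ is unital and semiprojective and $e\in\M_n(P)$ is a full projection, then $e\M_n(P)e$ is semiprojective.

Let $E$ and $F=\bigoplus_{j=1}^r\M_{k_j}$ be finite-dimensional and let $\beta_0,\beta_1:F\to E$ be unital. The one-dimensional NCCW complex
\begin{equation}\label{eq:NCCW}
C=\{(f,a)\in C([0,1],E)\oplus F\mid f(0)=\beta_0(a),\ f(1)=\beta_1(a)\}
\end{equation}
is semiprojective \cite{ELP}. Let $\rho:C\to F$ be the second coordinate. Given algebras $J_1,\ldots,J_r$, define
\[
C\langle J_1,\ldots,J_r\rangle=\Bigl\{(c,y)\in C\oplus\bigoplus_j\M_{k_j}(J_j^+)\Bigm|\rho(c)=\chi(y)\Bigr\}.
\]
This is a split extension of $C$ by $\bigoplus_j\M_{k_j}(J_j)$, and $c\in C$ multiplies the ideal as the scalar matrix $\rho(c)$ does. The construction is a functor of the $J_j$ that respects homotopies and inductive limits.

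\begin{thm}\label{thm:attach}
If $P_1,\ldots,P_r$ are semiprojective, then so is $C\langle P_1,\ldots,P_r\rangle$.
\end{thm}

\begin{proof}
For $0\le t\le\frac13$ let $r_t:[0,1]\to[0,1]$ be $0$ on $[0,t]$, be $1$ on $[1-t,1]$, and be affine in between. Define $\theta_t(f,a)=(f\circ r_t,a)$ on $C$, and let $\theta_t$ be the identity on the ideal $\bigoplus_j\M_{k_j}(P_j)$. By Theorem~\ref{thm:Hanner} it suffices to show that $\theta_t$ is semiprojective for $t>0$.

Choose continuous $g,g':[0,1]\to[0,1]$ with $g=1$ on $[0,t/2]$, $g=0$ on $[t,1]$, $g'(0)=1$, and $g'=0$ on $[t/2,1]$. Define a positive linear map $\zeta:F\to C$ by
\[
\zeta(a)=\bigl(s\mapsto g(s)\beta_0(a)+g(1-s)\beta_1(a),\ a\bigr),
\]
and define $\zeta'$ in the same way from $g'$. Then $\rho\zeta=\rho\zeta'=\id$, and
\begin{equation}\label{eq:zeta}
\zeta(a)\zeta'(a')=\zeta'(aa'),\qquad\theta_t(c)\zeta(a)=\zeta(\rho(c)a).
\end{equation}
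Write $e^j_{il}$ for the matrix units of $F$.

Let $\varphi:C\langle P_1,\ldots,P_r\rangle\to B/I$ be given, with $I=\overline{\bigcup I_n}$. Lift $\varphi|_C$ to $\psi:C\to B/I_n$. Let $H_j$ be the hereditary subalgebra of $B/I_n$ generated by $\psi\zeta'(e^j_{11})$. Since $\zeta'(e^j_{11})$ acts as a unit on $P_j\otimes e^j_{11}$, the image of $H_j$ in $B/I$ contains $\varphi(P_j\otimes e^j_{11})$. That image is the inductive limit of the images of $H_j$ in the algebras $B/I_m$. So, after increasing $n$, there are morphisms $\varphi_j:P_j\to H_j$ lifting $x\mapsto\varphi(x\otimes e^j_{11})$.

For $c\in C$ and $y_j=(y_{j,il})\in\M_{k_j}(P_j)$, set
\[
\Phi\Bigl(c+\sum_jy_j\Bigr)=\psi\theta_t(c)+\sum_{j,i,l}\psi\zeta(e^j_{i1})\,\varphi_j(y_{j,il})\,\psi\zeta(e^j_{1l}).
\]
The first identity in \eqref{eq:zeta} gives
\[
\psi\zeta(e^{j'}_{1l})\,\psi\zeta(e^j_{i1})\,x=\delta_{jj'}\delta_{li}\,x\qquad(x\in H_j),
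\]
so $\Phi$ is a morphism on the ideal. The second gives $\Phi(c)\Phi(y_j)=\Phi(\rho(c)y_j)$. Thus $\Phi$ is a morphism. It lifts $\varphi\theta_t$ because $\rho\zeta=\id$.
\end{proof}

\section{Factoring up to Homotopy}

A \emph{shape system} for $A$ is an inductive system $(A_n,\gamma_{m,n})$ with limit $A$ whose connecting maps are semiprojective. Every separable $C^*$-algebra has one \cite[Theorem~4.3]{Bla}. A composition in which one factor is semiprojective is semiprojective, so the maps $\gamma_{\infty,n}:A_n\to A$ are semiprojective.

We need three facts. In the first two, $\gamma:D\to A$ is semiprojective.
\begin{enumerate}
\item[(S1)] Let $B=\varinjlim B_n$. For any $\sigma:A\to B$, the map $\sigma\gamma$ is homotopic to one that factors through some $B_n\to B$. If $\sigma_0,\sigma_1:A\to B_n$ become homotopic in $B$, then $\sigma_0\gamma$ and $\sigma_1\gamma$ become homotopic in some $B_m$ \cite[\S3]{Bla}.
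\item[(S2)] For any asymptotic morphism $\sigma$ from $A$ to $B$, the asymptotic morphism $\sigma\gamma$ is homotopic to a morphism. If two morphisms $\sigma_0,\sigma_1:A\to B$ are homotopic as asymptotic morphisms, then $\sigma_0\gamma\simeq\sigma_1\gamma$ \cite{Dad}.
\item[(S3)] If $A$ is shape dominated by an algebra with a strong shape system, then $A$ has a strong shape system \cite{Th2}.
\end{enumerate}

Call a morphism \emph{tame} if it is homotopic to one that factors through a semiprojective algebra. Call $\eta:A\to B$ \emph{locally tame} if $\eta\gamma$ is tame for every semiprojective $\gamma:D\to A$. Tame morphisms are locally tame, and both properties survive composition on either side with any morphism.

\begin{lem}\label{lem:limits}
Suppose $A=\varinjlim A_k$, with canonical maps $\lambda_k:A_k\to A$. If $\eta:A\to B$ is such that every $\eta\lambda_k$ is locally tame, then $\eta$ is locally tame.
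\end{lem}

\begin{proof}
Let $\gamma:D\to A$ be semiprojective and let $(D_n,\delta_{m,n})$ be a shape system for $A$. By (S1), $\gamma\simeq\delta_{\infty,n}\beta$ for some $\beta:D\to D_n$, and $\delta_{\infty,n+1}\simeq\lambda_k\beta'$ for some $\beta':D_{n+1}\to A_k$. Hence
\[
\eta\gamma\simeq(\eta\lambda_k)(\beta'\delta_{n+1,n}\beta),
\]
and the second factor is semiprojective.
\end{proof}

\begin{lem}\label{lem:criterion}
If $\id_A$ is locally tame, then $A$ has a strong shape system.
\end{lem}

\begin{proof}
Let $(A_n,\gamma_{m,n})$ be a shape system for $A$ and fix $n$. We have $\gamma_{\infty,n+1}\simeq\psi\alpha$, with $\alpha:A_{n+1}\to P$ and $P$ semiprojective. By (S1), $\psi\simeq\gamma_{\infty,m}\beta$ for some $m>n$ and $\beta:P\to A_m$. The maps $\beta\alpha$ and $\gamma_{m,n+1}$ become homotopic in $A$. By (S1) again, after increasing $m$ we have $\beta\alpha\gamma_{n+1,n}\simeq\gamma_{m,n}$.

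Repeating this gives $n_1<n_2<\cdots$, semiprojective algebras $P_i$, and morphisms $\alpha_i:A_{n_i}\to P_i$ and $\beta_i:P_i\to A_{n_{i+1}}$ with
\[
\beta_i\alpha_i\simeq\gamma_{n_{i+1},n_i}.
\]
This says that $A$ is shape dominated by $\varinjlim(P_i,\alpha_{i+1}\beta_i)$, so (S3) applies.
\end{proof}

Let $\iota_A:A\to A\otimes\Z$ be the map $a\mapsto a\otimes1$, and let $\W$ be the class of algebras $A$ for which $\iota_A$ is locally tame. This class is closed under finite direct sums. By Lemma~\ref{lem:limits} it is closed under inductive limits.

\begin{lem}\label{lem:W}
If $A$ is in $\W$ and $A\cong A\otimes\Z$, then $A$ has a strong shape system.
\end{lem}

\begin{proof}
As $\Z\cong\Z^{\otimes\infty}$ \cite{JS}, we have $A\cong\varinjlim A\otimes\Z^{\otimes m}$. Each connecting map is $\iota_B$ for an algebra $B$ isomorphic to $A$, so each map into the limit is locally tame. Apply Lemmas~\ref{lem:limits} and~\ref{lem:criterion}.
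\end{proof}

\begin{lem}\label{lem:corners}
Suppose $A=\varinjlim A_m$ with unital algebras and unital maps. Suppose each map $A_m\to A\otimes\Z$ is homotopic to a composition of unital morphisms
\[
A_m\xrightarrow{\ \alpha\ }P\longrightarrow A\otimes\Z
\]
with $P$ semiprojective. Then $e\M_n(A)e$ is in $\W$ for every full projection $e\in\M_n(A)$.
\end{lem}

\begin{proof}
After conjugating $e$ by a unitary and dropping finitely many terms, we may assume that $e$ comes from compatible full projections $e_m\in\M_n(A_m)$. Then $e\M_n(A)e=\varinjlim e_m\M_n(A_m)e_m$.

Fix $m$ and let $H_t$ be the given homotopy, extended to matrices. There is a path of unitaries $u_t$ in $\M_n(A\otimes\Z)$ with $u_0=1$ and $u_tH_t(e_m)u_t^*=e\otimes1$. The maps $\operatorname{Ad}u_t\circ H_t$ restrict to a homotopy of morphisms
\[
e_m\M_n(A_m)e_m\to e\M_n(A)e\otimes\Z.
\]
It starts at the canonical map and ends at a map that factors through $\alpha(e_m)\M_n(P)\alpha(e_m)$. This corner is full, hence semiprojective. Apply Lemma~\ref{lem:limits}.
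\end{proof}

\section{Torsion in the Stable Case}

Recall that $A$ is \emph{homotopy symmetric} if the natural map $[[A,B\otimes\K]]\to E(A,B)$ is an isomorphism for all $B$, where $[[\,\cdot\,,\cdot\,]]$ denotes homotopy classes of asymptotic morphisms. Dadarlat and Loring \cite{DL} proved this for $C_0(X\setminus\{x_0\})$, with $X$ compact, connected and metrizable, and for the dimension drop algebras
\[
\mathbb{I}_n=\{f\in C_0((0,1],\M_n)\mid f(1)\in\mathbb{C}1\}.
\]
The $\mathbb{I}_n$ are semiprojective \cite{ELP,Lor}, with $K_0=0$ and $K_1=\mathbb{Z}/n$.

In this section and the next, $X$ is a connected finite simplicial complex, $x_0$ is a vertex, and $J=C_0(X\setminus\{x_0\})$, unless we say otherwise.

\begin{lem}\label{lem:split}
There is a semiprojective algebra $Q$ and a morphism $Q\to J\otimes\K$ that is split surjective on $K_0$ and on $K_1$.
\end{lem}

\begin{proof}
Write $K_0(J)$ and $K_1(J)$ as finite direct sums of cyclic groups. Let $z$ generate one summand, and let $n$ be its order, with $n=0$ for infinite order. It suffices to find a semiprojective $Q_z$, a class $y\in K_*(Q_z)$ with $ny=0$, and a morphism $Q_z\to J\otimes\K$ sending $y$ to $z$. We then take $Q=\bigoplus Q_z$ and the block sum of these morphisms.

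If $z\in K_1(J)$, take $Q_z=C_0(\mathbb{R})$ for $n=0$ and $Q_z=\mathbb{I}_n$ otherwise. The UCT \cite{RS} gives a class in $E(Q_z,J)$ sending a generator of $K_1(Q_z)$ to $z$. By homotopy symmetry and (S2), it comes from a morphism $Q_z\to J\otimes\K$.

If $z\in K_0(J)$, write $z=[e]-[d]$, where $e\in\M_m(J^+)$ is a projection and $d=\chi(e)$. When $n\neq0$, we may add scalar projections to $e$ and $d$ so that there is a unitary $w\in\M_n\otimes\M_m(J^+)$ with
\begin{equation}\label{eq:torsion}
w(1_n\otimes e)w^*=1_n\otimes d.
\end{equation}
Let $R$ be the universal unital $C^*$-algebra generated by the entries of an $m\times m$ projection $e$ and an $nm\times nm$ unitary $w$, subject to \eqref{eq:torsion}, with $d$ the fixed scalar matrix. When $n=0$, omit $w$ and the relation.

This $R$ is semiprojective. Indeed, in a unital lifting problem we can lift $e$ to a projection and $w$ to a unitary at some finite stage. The two sides of \eqref{eq:torsion} are then projections that agree in the limit. At a later stage they are close, so they are conjugate by a unitary that maps to $1$ in the limit. Multiplying the lift of $w$ by this unitary restores \eqref{eq:torsion}.

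There is an evident unital morphism $R\to J^+$. Let $Q_z$ be the kernel of its composition with $\chi$. Then $R=Q_z^+$, so $Q_z$ is semiprojective. The class $y=[e]-[d]$ lies in $K_0(Q_z)$, satisfies $ny=0$, and maps to $z$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $(J_n,\gamma_{m,n})$ be a shape system for $J$, fix $n$, and put $\gamma=\gamma_{\infty,n}$. There are a semiprojective algebra $P$, an integer $l$, and morphisms $\alpha,\bar\alpha:J_n\to P$ and $\psi:P\to\M_l(J)$ such that
\[
\gamma\oplus0\simeq\psi\alpha\quad\text{in }\M_l(J),\qquad\psi\alpha\oplus\psi\bar\alpha\simeq0\quad\text{in }\M_{2l}(J).
\]
\end{lem}

\begin{proof}
Let $\psi_0:Q\to J\otimes\K$ be as in Lemma~\ref{lem:split}. By (S1) we may assume its range lies in some $\M_{l_0}(J)$. By the UCT for $J$, a splitting of $K_*(\psi_0)$ is induced by a class $x'\in KK(J,Q)$. Then $[\psi_0]\circ x'$ induces the identity on $K_*(J)$, so it is invertible in $KK(J,J)$. Composing $x'$ with the inverse, we get $x\in E(J,Q)$ with
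\[
[\psi_0]\circ x=[\id_J].
\]

Since $J$ is homotopy symmetric, $x$ and $-x$ are represented by asymptotic morphisms from $J$ to $Q\otimes\K$. After composition with $\psi_0\otimes\id_\K$, the first is homotopic to the corner embedding $J\to J\otimes\K$, and the block sum of the two is null-homotopic.

We now move down the shape system. By (S2), composing our two asymptotic morphisms with $\gamma_{\infty,n+3}$ gives, up to homotopy, morphisms $J_{n+3}\to Q\otimes\K$. By (S1), composing further with $\gamma_{n+3,n+2}$ gives, up to homotopy, morphisms
\[
\alpha',\bar\alpha':J_{n+2}\to P=\M_m(Q)
\]
for some $m$. Let $\psi=\id_{\M_m}\otimes\psi_0$. As asymptotic morphisms into $J\otimes\K$, the map $\psi\alpha'$ is homotopic to $\gamma_{\infty,n+2}\oplus0$, and $\psi\alpha'\oplus\psi\bar\alpha'$ is null-homotopic. After composition with $\gamma_{n+2,n+1}$ these become ordinary homotopies, by (S2). After composition with $\gamma_{n+1,n}$ they can be taken in a matrix algebra over $J$, by (S1). Put $\alpha=\alpha'\gamma_{n+2,n}$ and $\bar\alpha=\bar\alpha'\gamma_{n+2,n}$, and pad $\psi$ with zeros.
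\end{proof}

We can already drop the hypotheses of nuclearity and torsion-free $K_0$ from Thiel's theorem on homotopy symmetric algebras \cite{Th2}.

\begin{thm}\label{thm:stable}
Every separable, stable, homotopy symmetric $C^*$-algebra satisfying the UCT has a strong shape system.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stable}, the maps $\M_k(J_n)\to J\otimes\K$ are tame. By Lemma~\ref{lem:limits}, the identity of $J\otimes\K$ is locally tame. A pointed, compact, connected metric space $(Y,y_0)$ is an inverse limit of pointed connected finite complexes. So by Lemmas~\ref{lem:limits} and~\ref{lem:criterion}, $B=C_0(Y\setminus\{y_0\})\otimes\K$ has a strong shape system.

An algebra $A$ as in the statement is $KK$-equivalent to a commutative algebra, hence to the double suspension of one, and hence to such a $B$. Both $A$ and $B$ are stable and homotopy symmetric, so they are isomorphic in the homotopy category of asymptotic morphisms. By \cite{Dad} they are shape equivalent, and (S3) applies.
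\end{proof}

\section{The Jiang--Su Algebra Makes Room}

The next theorem removes the matrices from Lemma~\ref{lem:stable}. The covers in its proof are of the kind introduced by Ostrand \cite{Ost} and used for Lusternik--Schnirelmann category by Dranishnikov \cite{Dra}. For large matrix algebras in place of $\Z$, related connectivity results are due to Dadarlat and N\'emethi \cite{DN}.

We use two facts from \cite{Ror04} about $\Z$ and its trace $\tau$. There is $h\in\Z$ with $0\le h\le1$ and $\tau(g(h))=\int_0^1g$ for all $g\in C[0,1]$. Also, $\Z$ has strict comparison: positive matrices over $\Z$ with $d_\tau(a)<d_\tau(b)$ satisfy $a\precsim b$.

\begin{thm}\label{thm:room}
For every $k$ there are a morphism $\mu:J\to J\otimes\Z$ homotopic to $\iota_J$, a positive contraction $a\in C(X)\otimes\Z$, and elements $z_1=a^{1/2},z_2,\ldots,z_k$ of $C(X)\otimes\Z$ such that
\[
z_i^*z_j=\delta_{ij}a,\qquad a\mu(f)=\mu(f)\quad(f\in J).
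\]
\end{thm}

\begin{proof}
Let $d=\dim X$ and $N=2k(d+2)^2$. For an interval $K\subseteq(0,1)$, let $O(K)$ be the set of points of $X$ having some barycentric coordinate in $K$. Choose open intervals $K_1,\ldots,K_N$ whose closures are disjoint and lie in $(0,\frac1{d+1})$. Choose nonempty open intervals $K_j'$ with $\overline{K_j'}\subseteq K_j$.

On the closed set $F_j=X\setminus O(K_j')$, consider the set of vertices at which the barycentric coordinate is at least $\sup K_j'$. This set is nonempty and locally constant. So $F_j$ is a finite disjoint union of closed sets, each of which contracts linearly in $X$ to a vertex. The piece containing $x_0$ contracts to $x_0$. Since $X$ is connected, the inclusion of $F_j$ in $X$ is null-homotopic relative to $x_0$. By Borsuk's homotopy extension theorem there is $\kappa_j:X\to X$, homotopic to the identity relative to $x_0$, with $\kappa_j(F_j)=\{x_0\}$.

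Choose closed intervals $I_j\subseteq(\frac{j-1}N,\frac jN)$, and closed intervals $I_j'$ in the interior $I_j^\circ$ of length greater than $\frac1N-\frac1{N^2}$. There is a continuous family of pointed maps $\kappa^s:X\to X$, for $0\le s\le1$, with $\kappa^0=\id$ and $\kappa^s=\kappa_j$ for $s\in I_j$. Using $h$, regard $C(X\times[0,1])$ as a subalgebra of $C(X)\otimes\Z$, and define
\[
\mu(f)(x,s)=f(\kappa^s(x)).
\]
Replacing $s$ by $ts$, for $0\le t\le1$, gives a homotopy from $\iota_J$ to $\mu$ inside $J\otimes\Z$.

Every $\mu(f)$ vanishes off the compact set
\[
S=\Bigl(X\times\bigl([0,1]\setminus\textstyle\bigcup_jI_j^\circ\bigr)\Bigr)\cup\bigcup_j\Bigl(O\bigl(\overline{K_j'}\bigr)\times I_j\Bigr).
\]
Let $G=[0,1]\setminus\bigcup_jI_j'$, which has measure less than $1/N$, and set
\[
U=(X\times G)\cup\bigcup_j\bigl(O(K_j)\times I_j^\circ\bigr),\qquad
V=\bigcup_j\Bigl(\bigl(X\setminus O(\overline{K_j})\bigr)\times(I_j')^\circ\Bigr).
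\]
These are disjoint open sets and $S\subseteq U$.

For an open set, write $[\,\cdot\,]$ for the Cuntz class of a positive function that is nonzero exactly on that set. We take this class in $C(X)$ for subsets of $X$, in $\Z$ for subsets of $[0,1]$, and in $C(X)\otimes\Z$ for subsets of $X\times[0,1]$. The tensor product of Cuntz classes is additive and order preserving in each variable. Let $w$ be the class of an open interval of length $\frac1{2N}$. Strict comparison gives
\[
[G]\le2w,\qquad[I_j^\circ]\le2w,\qquad w\le[(I_j')^\circ].
\]

The set $O(K_j)$ is the union, over $i=1,\ldots,d+1$, of the open sets on which the $i$th largest coordinate lies in $K_j$. For fixed $i$ these sets are disjoint as $j$ varies. Hence $\sum_j[O(K_j)]\le(d+1)[X]$, and so
\[
[U]\le2(d+2)\,[X]\otimes w.
\]
On the other hand, a point of $X$ lies in at most $d+1$ of the sets $O(\overline{K_j})$. So any $d+2$ of their complements cover $X$. Splitting the indices into groups of $d+2$, we get
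\[
[V]\ge\frac N{d+2}\,[X]\otimes w=2k(d+2)\,[X]\otimes w\ge k[U].
\]

Choose continuous $g,b:X\times[0,1]\to[0,1]$, nonzero exactly on $U$ and on $V$ respectively, with $g=1$ on $S$. Put $a=2(g-\frac12)_+$. Then $a\mu(f)=\mu(f)$. Since $g\otimes1_{k-1}\precsim b$, R\o rdam's lemma \cite[Proposition~2.4]{Ror92} provides $z_2,\ldots,z_k$ in $b^{1/2}(C(X)\otimes\Z)$ with $z_i^*z_j=\delta_{ij}a$. As $ab=0$, these relations continue to hold when we include $z_1=a^{1/2}$.
\end{proof}

Given the data of Theorem~\ref{thm:room}, the formula
\begin{equation}\label{eq:muk}
\mu_k\bigl((f_{ij})\bigr)=\sum_{i,j}z_i\,\mu(f_{ij})\,z_j^*
\end{equation}
defines a morphism $\mu_k:\M_k(J)\to J\otimes\Z$ with $\mu_k(f\oplus0)=\mu(f)$.

\begin{thm}\label{thm:pointed}
If $(Y,y_0)$ is any pointed, compact, connected metric space, then $C_0(Y\setminus\{y_0\})$ is in $\W$.
\end{thm}

\begin{proof}
Since $\W$ is closed under inductive limits, it is enough to treat $J$. Let $\gamma$, $l$, $\alpha$ and $\psi$ be as in Lemma~\ref{lem:stable}. Apply Theorem~\ref{thm:room} with $k=l$. Then
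\[
\iota_J\gamma\simeq\mu\gamma=\mu_l(\gamma\oplus0)\simeq\mu_l\psi\alpha.
\]
So $\iota_J\gamma_{\infty,n}$ is tame for every $n$, and Lemma~\ref{lem:limits} applies.
\end{proof}

\section{Commutative $C^*$-Algebras Tensored with $\Z$}

To treat $C(X)\otimes\Z$ we must also approximate the factor $\Z$. By \cite{JS} it is an inductive limit of algebras
\[
C=\{f\in C([0,1],\M_p\otimes\M_q)\mid f(0)\in\M_p\otimes1,\ f(1)\in1\otimes\M_q\}
\]
with $p$ and $q$ relatively prime. Fix such a $C$. It has the form \eqref{eq:NCCW} with $F=\M_p\oplus\M_q$. Let $\rho_0:C\to\M_p$ and $\rho_1:C\to\M_q$ be the endpoint representations, and let $\delta_n:C\to\M_n\otimes C$ be the map $c\mapsto1\otimes c$.

The tensor product of $C$ with a free algebra cannot be expected to be semiprojective. We will instead push the free algebra to the two endpoints, where Theorem~\ref{thm:attach} applies.

\begin{lem}\label{lem:ends}
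We have $\delta_p\simeq\rho_0\otimes1_C$ and $\delta_q\simeq\rho_1\otimes1_C$.
\end{lem}

\begin{proof}
By symmetry we need only treat $\delta_p$. View $\M_p\otimes C$ as the functions from $[0,1]$ to $\M_p\otimes\M_p\otimes\M_q$ that lie in $\M_p\otimes\M_p\otimes1$ at $0$ and in $\M_p\otimes1\otimes\M_q$ at $1$. In leg notation, $\delta_p(f)(s)=f(s)_{23}$. With $r(s)=\min(2s,1)$, this map is homotopic to $f\mapsto(f\circ r)_{23}$.

Let $u(s)$ be a path of unitaries in $\M_p\otimes\M_p$ that equals the flip for $s\le\frac12$ and has $u(1)=1$. Then $u_{12}$ is a unitary in $\M_p\otimes C$, joined to $1$ by the unitaries $s\mapsto u(1-t+ts)_{12}$. Conjugation by it carries $(f\circ r)_{23}$ to $(f\circ r)_{13}$, since for $s\ge\frac12$ both values lie in the third leg and coincide. Finally, the maps
\[
f\mapsto\bigl(s\mapsto f(t\,r(s))_{13}\bigr)\qquad(0\le t\le1)
\]
take values in $\M_p\otimes C$ and join this morphism to $\rho_0\otimes1_C$.
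\end{proof}

\begin{lem}\label{lem:dimdrop}
Let $X$ be a connected finite simplicial complex, $x_0$ a vertex, and $J=C_0(X\setminus\{x_0\})$. Then $J\otimes C$ is in $\W$, and so is $e\M_n(C(X))e\otimes C$ for every nonzero projection $e\in\M_n(C(X))$.
\end{lem}

\begin{proof}
Fix a shape system $(J_m)$ for $J$ and an index $m$. Let $\gamma:J_m\to J$, together with $P,l,\alpha,\bar\alpha,\psi$, be as in Lemma~\ref{lem:stable}. Put $\varphi=\psi\alpha$ and $\bar\varphi=\psi\bar\alpha$. Choose positive integers $a_0,a_1$ with
\[
a_1q=a_0p+1,
\]
and let $k=l(a_0p+a_1q)$. Since $\gamma\oplus0\simeq\varphi$ and $\varphi\oplus\bar\varphi\simeq0$, we have
\[
\gamma\oplus0\simeq\bar\varphi^{\oplus a_0p}\oplus\varphi^{\oplus a_1q}\quad\text{in }\M_k(J).
\]
Unitize this homotopy and tensor it with $\id_C$. The result ends at
\[
(\bar\varphi^+\otimes\delta_p)^{\oplus a_0}\oplus(\varphi^+\otimes\delta_q)^{\oplus a_1}.
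\]
Continue by applying the homotopies of Lemma~\ref{lem:ends} to $\delta_p$ and $\delta_q$. We obtain a path of unital morphisms $H_t:J_m^+\otimes C\to\M_k(J^+)\otimes C$ with
\[
H_0=(\gamma\oplus0)^+\otimes\id_C,\qquad
H_1=\bigl((\bar\varphi^+\otimes\rho_0)^{\oplus a_0}\oplus(\varphi^+\otimes\rho_1)^{\oplus a_1}\bigr)\otimes1_C.
\]
Modulo the ideal $\M_k(J)\otimes C$, the first part of this path is constant and the second part moves only $C$. That is,
\begin{equation}\label{eq:modJ}
(\chi\otimes\id_C)H_t=\varsigma_t\circ(\chi\otimes\id_C)
\end{equation}
for a path of unital morphisms $\varsigma_t:C\to\M_k\otimes C$ with $\varsigma_0=\delta_k$.

We now transfer this homotopy to $C(X)\otimes\Z\otimes C$. Take $\mu$, $a$ and $z_1,\ldots,z_k$ from Theorem~\ref{thm:room}. Write $z_i=v_ia^{1/2}$ for the polar decomposition in the bidual. The formula $g\otimes e_{ij}\mapsto v_ig(a)v_j^*$ defines a morphism on $C_0((0,1],\M_k)$. Let $\Lambda$ be its unital extension,
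\[
\Lambda:\{f\in C([0,1],\M_k)\mid f(0)\in\mathbb{C}1\}\to C(X)\otimes\Z.
\]
Since $a$ acts as a unit on $\mu(J)$, the map $\mu_k$ of \eqref{eq:muk} satisfies
\[
\Lambda(f)\mu_k(y)=\mu_k(f(1)y).
\]
Therefore $\Theta(f,y)=\Lambda(f)+\mu_k(y-\chi(y))$ is a unital morphism into $C(X)\otimes\Z$ from
\[
L=\{(f,y)\in C([0,1],\M_k)\oplus\M_k(J^+)\mid f(0)\in\mathbb{C}1,\ f(1)=\chi(y)\}.
\]

An element of $L\otimes C$ is a pair $(f,y)$, where $f$ is a path in $\M_k\otimes C$ starting in $1\otimes C$, and $y\in\M_k(J^+)\otimes C$ satisfies $(\chi\otimes\id_C)(y)=f(1)$. By \eqref{eq:modJ}, the formula
\[
\widehat H_t(x)=\Bigl(s\mapsto\varsigma_{st}\bigl((\chi\otimes\id_C)(x)\bigr),\ H_t(x)\Bigr)
\]
defines a path of unital morphisms $J_m^+\otimes C\to L\otimes C$. At the start,
\[
(\Theta\otimes\id_C)\widehat H_0=(\mu\gamma)^+\otimes\id_C.
\]
Since $\mu\simeq\iota_J$, this is homotopic to the canonical map $J_m^+\otimes C\to C(X)\otimes\Z\otimes C$.

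At the end, $\widehat H_1$ factors through
\[
C\langle P,P\rangle\subseteq C\oplus(P^+\otimes\M_p)\oplus(P^+\otimes\M_q).
\]
The map into this algebra is $(\chi\otimes\id_C,\ \bar\alpha^+\otimes\rho_0,\ \alpha^+\otimes\rho_1)$. The map out of it sends $(c,y_0,y_1)$ to
\[
\Bigl(s\mapsto\varsigma_s(c),\ \bigl((\psi^+\otimes\id)(y_0)^{\oplus a_0}\oplus(\psi^+\otimes\id)(y_1)^{\oplus a_1}\bigr)\otimes1_C\Bigr).
\]
This pair lies in $L\otimes C$ because $\chi(y_i)=\rho_i(c)$. Both maps are unital, and $C\langle P,P\rangle$ is semiprojective by Theorem~\ref{thm:attach}.

So Lemma~\ref{lem:corners} applies to $C(X)\otimes C=\varinjlim J_m^+\otimes C$. The projection $e\otimes1$ is full because $X$ is connected, and the second assertion follows.

For the first, restrict all the homotopies to the ideal $J_m\otimes C$. They then take values in $J\otimes\Z\otimes C$, and the last map factors through the semiprojective algebra $\M_p(P)\oplus\M_q(P)$. Apply Lemma~\ref{lem:limits}.
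\end{proof}

By an AH algebra we mean an inductive limit of finite direct sums of algebras $e\M_n(C(Y))e$, with $Y$ compact and metrizable and $e$ a projection. We assume neither simplicity nor any condition on dimension growth.

\begin{thm}\label{thm:commutative}
If $A$ is a separable commutative $C^*$-algebra or an AH algebra, then $A\otimes\Z$ is an inductive limit of semiprojective $C^*$-algebras. In particular, every $\Z$-stable AH algebra is such a limit.
\end{thm}

\begin{proof}
Compact metric spaces, pointed or not, are inverse limits of finite simplicial complexes. So $A$ can be obtained by finite direct sums and inductive limits from algebras $J$ and $e\M_n(C(X))e$ as in Lemma~\ref{lem:dimdrop}. The class $\W$ is closed under both operations, so it contains $A\otimes C$ for each of our dimension drop algebras $C$. It therefore contains $A\otimes\Z$. Apply Lemma~\ref{lem:W}.
\end{proof}

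\section{Classifiable $C^*$-Algebras are Limits of Semiprojectives}\label{sec:classifiable}

By a \emph{building block} we mean an algebra
\begin{equation}\label{eq:block}
\Bigl\{(c,b_1,\ldots,b_r)\in C\oplus\bigoplus_{j=1}^re_j\M_n(C(Y_j))e_j\Bigm|\rho(c)=\bigl(b_1(y_1),\ldots,b_r(y_r)\bigr)\Bigr\}.
\end{equation}
Here $C$ is any complex of the form \eqref{eq:NCCW}, each $(Y_j,y_j)$ is a pointed, compact, connected metric space (possibly a single point), and $e_j$ is a projection of rank $k_j$ whose fiber algebra at $y_j$ is identified with $\M_{k_j}$. Thus homogeneous algebras are attached, each at a single point, to the vertices of a one-dimensional complex. Elliott \cite{Ell} used such algebras to exhaust the range of his invariant. The attached spaces are what produce torsion in $K_0$.

\begin{thm}\label{thm:blocks}
Every $\Z$-stable inductive limit of building blocks is an inductive limit of semiprojective $C^*$-algebras.
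\end{thm}

\begin{proof}
By Lemma~\ref{lem:W} it suffices to show that the algebra \eqref{eq:block} is in $\W$. Let $J_j=C_0(Y_j\setminus\{y_j\})$ and $A=C\langle J_1,\ldots,J_r\rangle$.

After conjugating by a scalar unitary, we may assume $e_j(y_j)=1_{k_j}\oplus0$. Pad $e_j$ with zeros to regard it as an element of $\M_n(\M_{k_j}(J_j^+))$. Then $e=(1_C\oplus0,e_1,\ldots,e_r)$ is a projection in $\M_n(A)$. It is nonzero in every irreducible representation, so it is full, and the algebra \eqref{eq:block} is $e\M_n(A)e$. It remains to verify the hypothesis of Lemma~\ref{lem:corners} for $A$.

Choose a shape system $(J_{j,m})_m$ for each $J_j$, and put $A_m=C\langle J_{1,m},\ldots,J_{r,m}\rangle$, so that $A=\varinjlim A_m$. By Theorem~\ref{thm:pointed}, each map $J_{j,m}\to J_j\otimes\Z$ is homotopic to one that factors through a semiprojective algebra $P_j$. By functoriality, the canonical map $A_m\to A\otimes\Z$ is homotopic to a composition of unital morphisms
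\[
A_m\to C\langle P_1,\ldots,P_r\rangle\to C\langle J_1\otimes\Z,\ldots,J_r\otimes\Z\rangle\to A\otimes\Z.
\]
The last map is $c\mapsto c\otimes1$ on $C$ and the identity on the ideal. By Theorem~\ref{thm:attach}, $C\langle P_1,\ldots,P_r\rangle$ is semiprojective.
\end{proof}

We quote two consequences of the classification theorem, which says that unital, simple, separable, nuclear, $\Z$-stable $C^*$-algebras satisfying the UCT are determined by their Elliott invariants (see \cite{Ror02} for the purely infinite case and \cite{GLN2,EGLN,TWW,CETWW} for the finite case).

First, every stably finite algebra in this class is an inductive limit of building blocks \eqref{eq:block}. This is because every invariant that occurs is attained by a simple $\Z$-stable limit of such blocks \cite{Ell}, \cite[\S13]{GLN1}; the construction is summarized in \cite[\S2]{Li}. Second, every purely infinite algebra in the class is an inductive limit of UCT Kirchberg algebras with finitely generated $K$-theory \cite[Proposition~8.4.13]{Ror02}.

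\begin{thm}\label{thm:classifiable}
Every unital, simple, separable, nuclear, $\Z$-stable $C^*$-algebra that satisfies the UCT is an inductive limit of semiprojective $C^*$-algebras.
\end{thm}

\begin{proof}
Such an algebra is either stably finite or purely infinite \cite[Theorem~4.1.10]{Ror02}. In the stably finite case it is a $\Z$-stable limit of building blocks, and Theorem~\ref{thm:blocks} applies. The purely infinite case was already known, since UCT Kirchberg algebras with finitely generated $K$-theory are semiprojective \cite{Spi,End}.
\end{proof}

\end{document}
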